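\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\A}{\mathcal A}
\newcommand{\D}{\mathcal D}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title{Marcus--Lushnikov processes: the size of the second largest cluster after gelation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider $N$ unit masses which coalesce with a kernel comparable to $x^ay^b+x^by^a$, where $0<a\le b\le1<a+b$. For the kernel $xy$ this is the Erd\H os--R\'enyi process, whose second largest cluster $L_2$ has order $\log N$ in the supercritical phase. We prove that $L_2$ is polylogarithmic after gelation if and only if $b=1$. In that case $L_2$ is at most of order $(\log N)^{1/a}$, and this is the exact order under a monotonicity condition satisfied by the standard examples. If $b<1$, then on bounded time intervals $L_2$ exceeds a power of $N$ whenever a giant cluster is present. Its time average in $L^{1+a-b}$ is $N^{2(1-b)/(1+a-b)}$, up to logarithmic factors.
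\end{abstract}

\tableofcontents

\section{Introduction}

The Marcus--Lushnikov process \cite{Mar,Lus} is the finite particle system behind Smoluchowski's coagulation equation. It starts from $N$ clusters of size one. Each pair of clusters, of sizes $x$ and $y$, merges according to the rule
\begin{equation}
\{x,y\}\longrightarrow x+y\qquad\text{at rate }K(x,y)/N,
\end{equation}
where $K$ is a symmetric kernel. We denote by $L_1(t)\ge L_2(t)\ge\cdots$ the cluster sizes at time $t$. If $K$ grows fast enough, $L_1$ becomes of order $N$ in a time of order one. This transition is called gelation.

We work with the kernels which satisfy
\begin{equation}\label{K}
c_1x^by^a\le K(x,y)\le c_2x^by^a\qquad\text{for all integers }x\ge y\ge1,
\end{equation}
where $0<c_1\le c_2$ and
\begin{equation}\label{ab}
0<a\le b\le1,\qquad \gamma:=a+b>1 .
\end{equation}
This is the usual range of exponents for gelation at a positive time \cite{vDE}. Three examples, with $1<\gamma\le2$, are
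\begin{equation}\label{ex}
(xy)^{\gamma/2},\qquad xy^{\gamma-1}+x^{\gamma-1}y,\qquad
\frac{2(xy)^\gamma}{(x+y)^\gamma-x^\gamma-y^\gamma}.
\end{equation}
The first has $a=b=\gamma/2$. The other two have $a=\gamma-1$ and $b=1$.

For $K=xy$ the clusters are the components of the Erd\H os--R\'enyi graph. After the transition there is one giant component, and $L_2$ has order $\log N$ \cite{ER}. Aldous \cite{Al98} asked how the theory of the giant component extends to other gelling kernels, and obtained first results for the third kernel in \eqref{ex}; see also the survey \cite{Al99}. We address the supercritical part of this question: how large are the other clusters once the giant has formed?

The formation of large clusters in bounded time was proved by Jeon \cite{Jeon}, with later developments in \cite{Rez,AIM}. Limit points of the empirical measure solve Smoluchowski's equation if $b<1$ \cite{Jeon,Nor}, and Flory's equation if $K(x,y)/x$ has a positive limit as $x\to\infty$ \cite{FG}. Large deviation bounds for the empirical measure were obtained recently in \cite{SS}. The closest result to ours is due to Fournier and Lauren\c cot \cite{FL}. For kernels with $b=1$ they show that a single cluster carries the mass lost by Flory's equation. This gives $L_2=o(N)$, but not the order of $L_2$. Bilinear kernels can be studied through random graphs \cite{HP}, a tool which is not available for general $K$. To our knowledge, the order of $L_2$ was not known for any of the kernels \eqref{ex} with $\gamma<2$.

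We will show that the answer depends on whether $b=1$. Set
\begin{equation}\label{xi}
\theta=1+a-b\in[a,1],\qquad \xi_N=N^{2(1-b)/\theta}.
\end{equation}
If $b=1$, then $L_2$ is at most of order $(\log N)^{1/a}$ after gelation. For the last two kernels in \eqref{ex} this is the exact order at every supercritical time. If $b<1$, the random graph picture fails: a giant cluster is always accompanied by a second cluster of polynomial size. In a time-averaged sense this size is $\xi_N$, up to logarithms. For instance, for $K=(xy)^{\gamma/2}$, if $\tau$ is the time at which $L_1$ reaches a fixed fraction of $N$, then with high probability
\[
\int_\tau^\infty L_2(t)\,dt=N^{2-\gamma+o(1)} .
\]
For $b<1$ we do not identify the exponent at an individual time; see Remark \ref{rem:lim}.

\subsubsection*{Structure of the paper}

Section \ref{s:def} explains the scales \eqref{xi} informally and then gives the definitions. The theorems are stated in Section \ref{s:main}, and four lemmas are collected in Section \ref{s:aux}. The time-averaged bounds are proved in Section \ref{s:avg}, the polynomial lower bound in Section \ref{s:poly}, and the results for $b=1$ in Section \ref{s:lin}. In Section \ref{s:count} we show that the clusters below the scale $\xi_N$ follow a power law.

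\subsubsection*{Notations}

We assume \eqref{K}, \eqref{ab} and $N\ge3$ throughout, and write
\[
\ell=\log N,\qquad \ep=N^{b-1}=\xi_N^{-\theta/2},\qquad \D=\{1,2,4,\dots\}\cap[1,N].
\]
The number of clusters of size $x$ is $Nn_x$, so that $\sum_xxn_x=1$. We put $L_j=0$ if there are fewer than $j$ clusters, and $L_1(\infty)=N$. The Lebesgue measure of a set of times is denoted by $|\cdot|$. Positive constants $c,C$ may depend on $a,b,c_1,c_2$ and on the parameter $\delta$ below. ``With high probability'' means with probability tending to one as $N\to\infty$.

\section{The giant cluster and the sol}\label{s:def}

\subsection{Heuristic description}

This subsection is not used in the proofs. Suppose that mass flows through the size $R$ at rate $NJ$, by mergers between clusters of comparable size. The number of such clusters is then about $NJ^{1/2}R^{-(1+\gamma)/2}$, which is the classical post-gelation power law \cite{HEZ}. Each of them meets a comparable partner at rate $J^{1/2}R^{(\gamma-1)/2}$. It is also absorbed by a giant of size $L$, at rate $L^bR^a/N$. The two rates agree when
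\begin{equation}\label{dual}
L^{2b}R^\theta\approx N^2J ,
\end{equation}
and beyond this size absorption dominates. For $L\approx N$ and $J\approx1$ we obtain $R\approx\xi_N$. For $K=xy$, formula \eqref{dual} is, up to a logarithm, the known relation between the two largest components of the barely supercritical random graph \cite{Bol,Luc}.

If $b=1$, then $\xi_N=1$, and $L_2$ is determined by rare survivors. Gelation leaves behind clusters of all sizes, and one of size $x$ avoids the giant for a unit of time with probability about $e^{-cx^a}$. This suggests $L_2\approx(\log N)^{1/a}$.

\subsection{Definitions}

\begin{definition}\label{def}
For $1\le L\le N$ let $\tau(L)=\inf\{t:L_1(t)\ge L\}$, and for $\delta\in(0,1)$ let $\tau_\delta=\inf\{t:L_1(t)\ge\delta N\}$. Given $L$, mark a largest cluster at time $\tau(L)$. At later times the cluster which contains it is the \emph{giant}. The other clusters form the \emph{sol}, and $X$ is the largest size in the sol, with $X=0$ if the sol is empty.
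\end{definition}

We use $\tau_\delta$ to delimit the supercritical phase, so no uniqueness theorem for a limiting equation is needed. Note that $L_2\le X$. Since $a\le b$, the lower bound in \eqref{K} also holds for $x<y$. Hence
\begin{equation}\label{kill}
\text{a sol cluster of size $x$ joins the giant at rate at least }\mu x^a,\qquad \mu:=c_1L^b/N .
\end{equation}

For a function $F$ of the configuration, its drift and its martingale part are
\[
\A F=\frac1N\sum_{i<j}K(L_i,L_j)\,\Delta_{ij}F,\qquad
M^F(t)=F(t)-F(0)-\int_0^t\A F\,ds .
\]
Here the sum runs over pairs of existing clusters, and $\Delta_{ij}F$ is the change in $F$ when clusters $i$ and $j$ merge. The same notation applies when clusters carry marks.

\section{Main results}\label{s:main}

The first theorem identifies the scale $\xi_N$.

\begin{theorem}\label{T1}
Let $\delta\in(0,1)$.
\begin{itemize}
\item[(i)] For all $1\le L\le N$ and $x>0$,
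\[
\E\,\big|\{t\ge\tau(L):L_2(t)>x\}\big|\le\frac{CN^2(\log N)^3}{L^{2b}x^\theta}.
\]
\item[(ii)] Let $\tau_\delta\le\sigma_1\le\sigma_2\le\infty$ be stopping times, and put $\Gamma=\E[L_1(\sigma_2)-L_1(\sigma_1)]/N$. Then
\[
c\,\Gamma^2\,\frac{N^{2(1-b)}}{\log N}\le\E\int_{\sigma_1}^{\sigma_2}L_2(t)^\theta\,dt\le CN^{2(1-b)}(\log N)^4 .
\]
There is $T_0$, independent of $N$, such that $\Gamma\ge c$ for $\sigma_1=\tau_\delta$, $\sigma_2=\tau_\delta+T_0$ and all large $N$.
\item[(iii)] With high probability,
\[
\frac{N^{2(1-b)}}{(\log N)^{2}}\le\int_{\tau_\delta}^\infty L_2(t)^\theta\,dt\le N^{2(1-b)}(\log N)^5 .
\]
\item[(iv)] For $T,x>0$, the expected sum of the jumps of $L_1/N$ at those times $t\in(\tau_\delta,\tau_\delta+T]$ for which $L_2(t-)\le x$ is at most $C\sqrt T\,(x/\xi_N)^{\theta/2}$.
\end{itemize}
\end{theorem}

By (i), after $\tau_\delta$ we have $L_2\le\xi_N(\log N)^{4/\theta}$ outside a set of times of vanishing expected measure. By (iv), the giant gains a negligible mass while $L_2$ is much smaller than $\xi_N$.

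The next two theorems involve no averaging in time.

\begin{theorem}\label{T2}
Let $b<1$. There is $\zeta=\zeta(a,b,c_1,c_2)>0$ with the following property. For every $\delta\in(0,1)$ and $T>0$, with high probability,
\[
L_2(t)\ge N^\zeta\qquad\text{whenever }\tau_\delta\le t\le T .
\]
\end{theorem}

\begin{theorem}\label{T3}
Let $b=1$, $\delta,\eta\in(0,1)$ and $T>0$.
\begin{itemize}
\item[(i)] There is $C_\eta$ such that, for large $N$, with probability at least $1-\eta$,
\[
L_2(\tau_\delta+t)\le C_\eta\Big(\frac{\log N}{t}\Big)^{1/a}\qquad\text{for all }t>0 .
\]
\item[(ii)] Suppose also that
\begin{equation}\label{M}
x\mapsto K(x,y)/x\quad\text{is non-increasing for every }y .
\end{equation}
There is $c_{\eta,T}>0$ such that, for large $N$, with probability at least $1-\eta$,
\[
L_2(t)\ge c_{\eta,T}(\log N)^{1/a}\qquad\text{whenever }\tau_\delta\le t\le T .
\]
\end{itemize}
\end{theorem}

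\begin{remark}
The second kernel in \eqref{ex} clearly satisfies \eqref{M}. For the third, $K(x,y)/x=2y^{\gamma-1}u/h(u)$, where $u=y/x$ and $h(u)=(1+u)^\gamma-1-u^\gamma$. Since $h$ is concave and $h(0)=0$, condition \eqref{M} holds again. Thus for Aldous's kernel the second largest cluster has order $(\log N)^{1/(\gamma-1)}$.
\end{remark}

\begin{remark}\label{rem:lim}
For $b<1$ we do not prove that $L_2(t)=\xi_NN^{o(1)}$ at each fixed time. Our arguments do not exclude that the giant grows in short bursts, and between such bursts we only have Theorem \ref{T2}. The powers of $\log N$ in Theorem \ref{T1} and the exponent $\zeta$ are not claimed to be optimal.
\end{remark}

\section{Auxiliary results}\label{s:aux}

\subsection{The flux of mass through a given size}

For $R>0$ put
\[
k_R=\#\{i\ge2:L_i\ge R\},\qquad u_R=R^{(1+\gamma)/2}\,\frac{k_R}N,\qquad \Phi_R=\sum_x\min(x,R)\,n_x .
\]
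The next lemma is a version of the standard gelation estimate of \cite{Jeon,EMP,FL}. Leaving the largest cluster out of $k_R$ removes the usual diagonal error term.

\begin{lemma}\label{flux}
For every $R>0$ we have $\E\int_0^\infty u_R^2\,dt\le2/c_1$.
\end{lemma}

\begin{proof}
The process $\Phi_R\in[0,1]$ never increases. It drops by $R/N$ when two clusters of size at least $R$ merge. There are $k_R(k_R+1)/2$ such pairs, and each merges at rate at least $c_1R^\gamma/N$. Hence $\A\Phi_R\le-c_1u_R^2/2$.
\end{proof}

Grouping the clusters in dyadic classes, and using $1+a-(1+\gamma)/2=\theta/2$, we also have for $H\le\infty$
\begin{equation}\label{dyad}
\frac1N\sum_{i\ge2,\ L_i\le H}L_i^{1+a}\le4\sum_{R\in\D,\ R\le H}R^{\theta/2}u_R .
\end{equation}

\subsection{Martingale errors and the time $\tau_\delta$}

\begin{lemma}\label{mart}
\begin{itemize}
\item[(i)] If every jump of $F$ is at most $j$ in absolute value, then $\E\sup_tM^F(t)^2\le4Nj^2$.
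\item[(ii)] Let $Y$ be absolutely continuous on $[s,t]$. Suppose that $|Z-Y|\le m$ and $Y'\ge-gZ-d$, with $g\ge0$ integrable and $m,d\ge0$ constant. Then
\[
Z(t)\ge Z(s)e^{-\int_s^tg}-2m-d(t-s).
\]
\end{itemize}
\end{lemma}

\begin{proof}
There are only $N-1$ mergers, so the quadratic variation of $M^F$ is at most $Nj^2$. Doob's inequality gives (i). For (ii), integrate $(Y+m)'\ge-g(Y+m)-d$ and use $Z\le Y+m\le Z+2m$.
\end{proof}

\begin{lemma}\label{tau}
We have $\E\tau_\delta\le C$, and $\E[1-L_1(T)/N]\le CT^{-1/2}$ for all $T>0$. For every $\eta>0$ there is $\beta>0$ such that $\PP(n_1(\tau_\delta)\ge\beta)\ge1-\eta$ for large $N$. Consequently, there is $T_0$ such that for large $N$
\begin{equation}\label{T0}
\E\,n_1(\tau_\delta)-\E\big[1-L_1(\tau_\delta+T_0)/N\big]\ge c .
\end{equation}
\end{lemma}

\begin{proof}
We have $1-L_1/N\le2\sum_{R\in\D}R^{(1-\gamma)/2}u_R$. Since $\gamma>1$, Lemma \ref{flux} and Minkowski's inequality give $\E\int_0^\infty(1-L_1/N)^2dt\le C$. The first two claims follow because $L_1$ is non-decreasing.

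A cluster of size one merges at rate at most $c_2$, so $\A n_1\ge-c_2n_1$. By Lemma \ref{mart}, for fixed $T$ we have $n_1(T)\ge e^{-c_2T}/2$ with high probability. Since $n_1$ is non-increasing and $\PP(\tau_\delta>T)\le C/T$, the third claim follows. Taking $T_0$ large gives \eqref{T0}.
\end{proof}

\subsection{An inequality for stretched exponential weights}

\begin{lemma}\label{expo}
For $\lambda\ge0$ let $f(x)=xe^{\lambda x^\theta}$ and $w(x)=x^af(x)$. Then
\[
K(x,y)\,[f(x+y)-f(x)-f(y)]\le2c_2\lambda\,w(x)w(y).
\]
\end{lemma}

\begin{proof}
Let $y\le x$ and $\varphi(x)=\lambda x^\theta$. Since $\theta\le1$, we have $\varphi(x+y)-\varphi(x)\le\varphi(x)y/x\le\varphi(y)$. Using $e^v-1\le ve^v$, we see that each of the two terms in
\[
f(x+y)-f(x)-f(y)=x\big(e^{\varphi(x+y)}-e^{\varphi(x)}\big)+y\big(e^{\varphi(x+y)}-e^{\varphi(y)}\big)
\]
is at most $y\varphi(x)e^{\varphi(x)+\varphi(y)}$. Multiply by $c_2x^by^a$ and use $b+\theta=1+a$.
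\end{proof}

\section{Proof of the time-averaged bounds}\label{s:avg}

This section contains the proof of Theorem \ref{T1}.

\subsection{Upper bounds}

We cut time into windows which are long enough for the giant to absorb all the large clusters present at the start. A new large cluster is unlikely to appear in a window unless a definite amount of mass crosses a given size. Each unit of mass crosses that size only once.

\begin{proof}[Proof of Theorem \ref{T1}(i)]
We condition on the configuration at $\tau(L)$ and count time from there. It suffices to prove
\begin{equation}\label{goal}
\E|\{t:X(t)>x\}|\le C\ell^3\mu^{-2}x^{-\theta},\qquad 0<x\le N .
\end{equation}
By \eqref{kill}, $\PP(X(t)>0)\le Ne^{-\mu t}$, so $\E|\{X>0\}|\le2\ell/\mu$. As $\mu\le c_1$, this proves \eqref{goal} when $x^\theta<\ell$. Otherwise put
\[
R=x\ell^{-1/\theta}\in[1,N],\qquad h=\frac{3\ell}{\mu R^a},\qquad z=\frac{\mu R^{1-b}}{2c_2\,\ell^{a/\theta}}\le\frac12,\qquad t_k=kh .
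\]
Fix $k\ge0$. Call a sol cluster \emph{old} if it contains a sol cluster which had size greater than $R$ at time $t_k$. Call the other sol clusters \emph{new}.

\emph{Step 1: old clusters.} Let $p_k$ and $q_k$ be the probabilities that an old cluster exists at time $t_k$ and at time $t_{k+1}$, respectively. Each old cluster joins the giant at rate at least $\mu R^a$, and their number cannot increase. Hence $q_k\le Ne^{-3\ell}p_k=N^{-2}p_k$. If old clusters exist at $t_k$ but not at $t_{k+1}$, the giant has grown in between. This can happen for at most $N$ values of $k$, so $\sum_k(p_k-q_k)\le N$. It follows that $\sum_kq_k\le1$.

\emph{Step 2: new clusters.} Take $f,w$ from Lemma \ref{expo} with $\lambda=R^{-\theta}$. For $t\ge t_k$, summing over clusters of size $y$, define
\[
Z=\frac1N\sum_{\text{new},\,y>R}f(y),\quad W=\frac1N\sum_{\text{new},\,y>R}w(y),\quad
S=\frac1N\sum_{\text{sol},\,y\le R}y^{1+a},\quad F=1-\frac1N\sum_{\text{sol},\,y\le R}y .
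\]
Then $Z(t_k)=0$. The process $F\in[0,1]$ is non-decreasing and does not depend on $k$. Let $j$ be the part of $\A F$ due to mergers of two new clusters. By \eqref{kill}, $\A F\ge j+\mu S$.

Consider a merger of new clusters of sizes $y\ge y'$. If $y\le R$, then $\Delta Z\le e^2\Delta F$. If $y>R$, then
\[
\Delta Z\le e\,\Delta F+N^{-1}[f(y+y')-f(y)-f(y')].
\]
Mergers with old clusters do not increase $Z$. Absorption by the giant contributes at most $-\mu W$ to its drift. Since $w(y')\le e\,(y')^{1+a}$ for $y'\le R$, Lemma \ref{expo} gives
\[
\A Z\le e^2j+2c_2R^{-\theta}W(eS+W)-\mu W .
\]
Suppose that $Z\le z$. Every new cluster of size $y>R$ then satisfies $e^{(y/R)^\theta}\le N$, that is, $y\le x$. Therefore $W\le x^az=\mu R^\theta/(2c_2)$, and
\[
\A Z\le e^2j+e\mu S\le e^2\A F .
\]
Let $r_k$ be the probability that $Z$ exceeds $z$ during $[t_k,t_{k+2}]$. Stopping at the first time when it does, we obtain $zr_k\le e^2\,\E[F(t_{k+2})-F(t_k)]$. Thus $\sum_kr_k\le2e^2/z$.

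\emph{Step 3: conclusion.} Outside an event of probability $q_k+r_k$, we have $X\le x$ throughout $[t_{k+1},t_{k+2}]$. Hence
\[
\E|\{X>x\}|\le h\Big(2+\frac{2e^2}z\Big)\le\frac{C\ell^{1+a/\theta}}{\mu^2R^\theta}=\frac{C\ell^{2+a/\theta}}{\mu^2x^\theta}.
\]
Since $a\le\theta$, this proves \eqref{goal}.
\end{proof}

We have $L_2^\theta\le\sum_{R\in\D}(2R)^\theta\mathbf 1_{\{L_2>R/2\}}$, and $\D$ has at most $C\ell$ elements. So (i), with $L=\lceil\delta N\rceil$, gives the upper bound in (ii). The upper bound in (iii) follows by Markov's inequality.

\subsection{Lower bounds}

\begin{proof}[End of the proof of Theorem \ref{T1}]
Let $t\ge\tau_\delta$. A merger of clusters $i<j$ increases $L_1$ by at most $L_j$. It can do so only if $L_i>\delta N/2$, which holds for at most $2/\delta$ indices $i$. By \eqref{K} and \eqref{dyad},
\begin{equation}\label{grow}
\A(L_1/N)\le\frac{2c_2\ep}{\delta N}\sum_{j\ge2}L_j^{1+a}\le C\ep\sum_{R\in\D,\ R\le L_2}R^{\theta/2}u_R .
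\end{equation}
Integrate over $[\sigma_1,\sigma_2]$ and apply the Cauchy--Schwarz inequality and Lemma \ref{flux}. This gives
\[
\Gamma^2\le C\ep^2\Big(\sum_{R\in\D}\E\int_0^\infty u_R^2\,dt\Big)\,\E\int_{\sigma_1}^{\sigma_2}\sum_{R\in\D,\,R\le L_2}R^\theta\,dt
\le C\ep^2\ell\;\E\int_{\sigma_1}^{\sigma_2}L_2^\theta\,dt ,
\]
which is the lower bound in (ii). For $\delta N>1$ we have $1-L_1(\tau_\delta)/N\ge n_1(\tau_\delta)$, so the last claim of (ii) follows from \eqref{T0}.

For (iii), let $\sigma_1=\tau_\delta$. Let $\sigma_2$ be the first time $t$ at which $\int_{\tau_\delta}^tL_2^\theta\,ds=\ep^{-2}\ell^{-2}$, and $\sigma_2=\infty$ if there is none. By (ii), $\Gamma^2\le C/\ell$. On the other hand $\Gamma\ge\E[n_1(\tau_\delta)\mathbf 1_{\{\sigma_2=\infty\}}]$. Lemma \ref{tau} now shows that $\PP(\sigma_2=\infty)\to0$.

Finally, by \eqref{grow} and Lemma \ref{flux}, the expectation in (iv) is at most
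\[
C\ep\sum_{R\in\D,\,R\le x}R^{\theta/2}\,\E\int_{\tau_\delta}^{\tau_\delta+T}u_R\,dt\le C\ep\sqrt T\,x^{\theta/2}.\qedhere
\]
\end{proof}

\section{Proof of the polynomial lower bound}\label{s:poly}

We use a high moment with an exponential cutoff. It has to become large before a giant can form. Afterwards it can lose only a fixed power of the cutoff, and this power does not depend on the order of the moment.

\begin{proof}[Proof of Theorem \ref{T2}]
Put $q=a/(1-b)$, $\beta=(1-b)/4$ and $C_0=256\,qc_2/c_1$. Fix $p$ such that
\[
p\ge4(3+q),\qquad \beta p/2\ge C_0+1 .
\]
Let $R=N^{1/(4p+4)}$, $H=\frac p2R\log R$ and $\psi(x)=x^pe^{-x/R}$. All the estimates below hold for $N$ large enough. Define
\begin{gather*}
Z=\sum_x\psi(x)n_x,\qquad F=\sum_{x>H}xn_x,\qquad n=\sum_{x>H}n_x,\qquad V=\log(n+H^{-q}),\\
S=\sum_{x\le H}x^{1+a}n_x,\qquad \nu=\sum_{H/2<x\le H}n_x,\qquad B=H^a\sum_{x>H}x^bn_x .
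\end{gather*}
The jumps of $Z$, $F$ and $V$ are bounded by $3(pR)^p/N$, $2H/N$ and $H^q/N$, respectively. Each of these is at most $N^{-3/4}$. By Lemma \ref{mart}(i), with high probability $|M^Z|$, $|M^F|$ and $|M^V|$ stay below $N^{-1/8}$ at all times. We work on this event.

Call a configuration \emph{quiet} if $Z\le R^{\beta p}$. Steps 1--3 concern quiet configurations.

\emph{Step 1: clusters of size at most $H$.} For $x\le H$ we have $\psi(x)\ge x^pR^{-p/2}$. Since $H/2\ge R$ and $\beta\le1/4$, this gives $\nu\le R^{-p/4}$.

To bound $S$, let $r=R^{2\beta}$. The sizes $x\le r$ contribute at most $r$. The sizes $r<x\le R$ contribute at most $er^{2-p}Z\le e$. The sizes $R<x\le H$ contribute at most $R^{2-p/2}Z\le1$. Thus $S\le5R^{(1-b)/2}$.

Two clusters of size at most $H$ can form a cluster larger than $H$ only if the larger one exceeds $H/2$. Such mergers therefore occur at total rate at most $c_2H^bN\nu$. Adding the absorption of small clusters by those larger than $H$, we obtain
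\begin{equation}\label{dF}
\A F\le2c_2H^{1+b}\nu+c_2H^{b-1}S=o(1).
\end{equation}

\emph{Step 2: the drift of $Z$.} We have $\psi(x+y)\ge\psi(x)e^{-y/R}+\psi(y)e^{-x/R}$. Hence
\[
\A Z\ge-\sum_x\psi(x)\rho(x)n_x,\qquad \rho(x)=\sum_yK(x,y)\min(1,y/R)\,n_y .
\]
Let $x\le4H$. If $y\le H$, then $K(x,y)\le c_2(4H)^by^a$. If $y>H$, then $K(x,y)\le16c_2H^ay^b$. By Step 1,
\[
\rho(x)\le c_2(4H)^bR^{-1}S+16c_2B\le1+16c_2B .
\]
For $x>4H$ we use $\rho(x)\le c_2x$ and $x\psi(x)\le(4H)^{p+1}R^{-2p}\le1$. Altogether,
\begin{equation}\label{dZ}
\A Z\ge-(1+16c_2B)Z-c_2 .
\end{equation}

\emph{Step 3: the drift of $V$.} By Step 1, the mergers which increase $n$ contribute at most $c_2H^{b+q}\nu\le1$ to $\A V$. If $n\le H^{-q}$, H\"older's inequality gives $B\le H^an^{1-b}\le1$. If $n>H^{-q}$, there are $k=Nn\ge2$ clusters larger than $H$. They merge with one another at total rate at least
\[
\frac{c_1H^a}N\sum_{i<j\le k}\frac{L_i^b+L_j^b}2=\frac{c_1(k-1)B}2\ge\frac{c_1kB}4 .
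\]
Each such merger lowers $V$ by at least $1/(2k)$. In both cases,
\begin{equation}\label{dV}
\A V\le1+\frac{c_1}8-\frac{c_1}8B .
\end{equation}

\emph{Step 4: conclusion.} Let $\tau_\delta\le t\le T$. We claim that $Z(t)\ge2R^{\beta p/2}$. This is clear unless the configuration at time $t$ is quiet, so assume that it is.

Since $F(0)=0$ and $F(t)\ge\delta$, inequality \eqref{dF} shows that the configuration is not quiet throughout $[0,t]$. Let $s\le t$ be the last time at which it became quiet. Then $Z(s)\ge R^{\beta p}-1$. We integrate \eqref{dV} over $[s,t]$. As $-q\log H\le V\le\log2$ and $\log H\sim\log R$, we find
\[
\int_s^tB\le\frac{16q}{c_1}\log R .
\]
Now \eqref{dZ} and Lemma \ref{mart}(ii), with $Y=Z-M^Z$, yield
\[
Z(t)\ge(R^{\beta p}-1)e^{-T}R^{-C_0}-2-c_2T\ge2R^{\beta p/2},
\]
as claimed. The largest cluster contributes at most $1$ to $Z(t)$, and the others at most $L_2(t)^p$. Hence $L_2(t)\ge R^{\beta/2}$, and we can take $\zeta=\beta/(8p+8)$.
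\end{proof}

\section{Kernels with $b=1$}\label{s:lin}

Here we prove Theorem \ref{T3}. Note that now $\theta=a$.

\subsection{Upper bound}

We use an exponential moment whose weight grows in time, a device familiar from the Boltzmann equation \cite{ACGM}. Here the weight is adapted to the trajectory. For $\lambda\equiv0$ the computation reduces to the time integrability of the moment of order $1+a$ after gelation, which was observed for Flory's equation in \cite{FL}.

\begin{proof}[Proof of Theorem \ref{T3}(i)]
Take $L=\delta N$ in Definition \ref{def}, so that $\mu=c_1\delta$, and count time from $\tau_\delta$. Let
\[
Z=\frac1N\sum_{\rm sol}xe^{\lambda x^a},\qquad W=\frac1N\sum_{\rm sol}x^{1+a}e^{\lambda x^a},
\]
where $\lambda=\lambda(t)$ is the continuous solution of
\[
\lambda'=\frac\mu2-c_2\lambda W,\qquad\lambda(0)=0 .
\]
Between mergers this is a smooth ordinary differential equation. Its solution is adapted and satisfies $0\le\lambda(t)\le\mu t/2$.

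By Lemma \ref{expo} and \eqref{kill}, the drift of $Z$, including its dependence on $\lambda$, is at most
\[
\lambda'W+c_2\lambda W^2-\mu W=-\frac\mu2W .
\]
Thus $Z(t)+\frac\mu2\int_0^tW$ is a non-negative supermartingale with initial value at most $1$. With probability at least $1-\eta$ it never exceeds $1/\eta$. On this event
\[
\lambda(t)=\frac\mu2\int_0^te^{-c_2\int_s^tW}ds\ge\frac{\mu t}2\,e^{-2c_2/(\mu\eta)},\qquad e^{\lambda(t)X(t)^a}\le\frac N\eta .
\]
Since $L_2\le X$, the claim follows.
\end{proof}

\subsection{Lower bound}

Clusters now grow quickly by absorbing much smaller ones. We therefore follow a window of sizes which moves with them.

\begin{proof}[Proof of Theorem \ref{T3}(ii)]
Put $p=\ell/20$, $R=(\kappa p)^{1/a}$ and $H=16R$, where $\kappa\in(0,1)$ is chosen below. The estimates hold for large $N$. The function $\psi(u)=(ue^{1-u})^p\le1$ satisfies
\begin{equation}\label{psi}
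\psi\le e^{-3p}\ \text{ outside }[\tfrac1{64},8],\qquad \psi\ge e^{-p/5}\ \text{ on }[\tfrac12,1].
\end{equation}

\emph{Step 1: the good event.} Let $S=\sum_{x\le H}x^{1+a}n_x\le H^a$. The largest cluster contributes at most $H^2/N$ to $S$. By \eqref{dyad}, Lemma \ref{flux} and Markov's inequality, there is $A$, independent of $\kappa$ and $N$, such that
\begin{equation}\label{clock}
\int_0^TS\,ds\le AR^{a/2}=A\sqrt{\kappa p}
\end{equation}
with probability at least $1-\eta/2$. By Lemma \ref{mart}(i), with high probability
\begin{equation}\label{Mx}
\sup_s|M^{n_x}(s)|\le N^{-1/4}=e^{-5p}\qquad\text{for all }x\le H .
\end{equation}
Choose $\kappa$ so that $72c_2A\sqrt\kappa+8c_2\kappa T\le1/2$. Fix a trajectory satisfying \eqref{clock} and \eqref{Mx}, and a time $t$ with $\tau_\delta\le t\le T$. The rest of the proof is deterministic.

\emph{Step 2: the moving size.} Let $k(\cdot,y)$ be the piecewise linear interpolation of $x\mapsto K(x,y)/x$. For real $x,r\ge1$ define
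\[
\chi_y(r)=\min\{1,(2-\sqrt p\,y/r)_+\},\qquad v(x,r)=\sum_y\chi_y(r)\,k(x,y)\,y\,n_y .
\]
Solve $r'=r\,v(r,r)$ backwards in time from $r(t)=R$. The right-hand side is non-negative, locally Lipschitz in $r$ and piecewise constant in time. It vanishes for $r\le\sqrt p/2$. So $r$ is well defined and non-decreasing on $[0,t]$, with $\sqrt p/2\le r\le R$.

Let $I=[r/64,8r]$. If $\chi_y(r)>0$, then $y\le2r/\sqrt p<r/64$. For $x\ge y$, \eqref{M} gives $k(x,y)\le k(y,y)\le c_2y^a$. Hence $v(x,r)\le c_2S$ for $x\in I$. Moreover, by \eqref{M},
\begin{equation}\label{sign}
(1-x/r)\,\big(v(x,r)-v(r,r)\big)\ge0 .
\end{equation}

\emph{Step 3: a differential inequality.} Put
\[
Z=\sum_{x\le H}\psi(x/r)\,n_x,\qquad Y=\sum_{x\le H}\psi(x/r)\,(n_x-M^{n_x}).
\]
Then $Y$ is absolutely continuous and $|Z-Y|\le He^{-5p}$. We claim that
\begin{equation}\label{dY}
Y'\ge-gZ-e^{-5p/2},\qquad g=72c_2\sqrt p\,S+8c_2R^a .
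\end{equation}

In the drift we keep all the losses, but only the gains from pairs with $x\in I$ and $\chi_y>0$. No pair qualifies in both orders, and $x+y\le H$ for such pairs. Therefore
\[
\sum_{x\le H}\psi(x/r)\,\A n_x\ge\sum_{x\le H}n_x\sum_yK(x,y)n_y\Big[\chi_y\mathbf 1_I(x)\,\psi\Big(\frac{x+y}r\Big)-\psi\Big(\frac xr\Big)\Big].
\]
With $u=x/r$, we also have $\frac d{ds}\psi(u)=-p(1-u)\,v(r,r)\,\psi(u)$. By \eqref{psi} and \eqref{Mx}, the terms of $Y'$ with $x\notin I$, and those containing $M^{n_x}$, are bounded by a fixed power of $p$ times $e^{-3p}$. They are covered by the term $e^{-5p/2}$.

Now let $x\in I$. If $\chi_y>0$, then $y/x\le128/\sqrt p$, and so
\[
\frac{\psi((x+y)/r)}{\psi(u)}-1\ge p\Big[\log\Big(1+\frac yx\Big)-\frac yr\Big]\ge\frac yx\,\big[p(1-u)-64\sqrt p\,\big].
\]
If $\chi_y<1$, then $x\le8\sqrt p\,y$. Treating $y\le x$ and $y>x$ separately, we get
\[
\sum_y(1-\chi_y)K(x,y)n_y\le8c_2\sqrt p\,S+8c_2R^a .
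\]
Thus the size $x$ contributes to $Y'$ at least
\[
\psi(u)n_x\Big[p(1-u)\big(v(x,r)-v(r,r)\big)-64\sqrt p\,v(x,r)-8c_2\sqrt p\,S-8c_2R^a\Big].
\]
By \eqref{sign}, this proves \eqref{dY}. By \eqref{clock} and the choice of $\kappa$, we have $\int_0^tg\le p/2$.

\emph{Step 4: the window is populated at some time.} Suppose that $Z<e^{-p}$ on all of $[0,t]$. By \eqref{psi}, we then have $\sum_{r/2<x\le r}n_x\le e^{-4p/5}$ on this interval. Let $F=1-\sum_{x\le r}xn_x$, so that $F(0)=0$.

There are at most $R$ time intervals on which $\lfloor r\rfloor$ is constant, and an increase of $\lfloor r\rfloor$ can only lower $F$. On each interval the martingale part of $F$ changes by at most $2R^2e^{-5p}$. Its drift is at most $2c_2R^2e^{-4p/5}+c_2SF$. Here the first term accounts for mergers of two clusters of size at most $r$, and the second for the absorption of such clusters by those larger than $r$. Hence
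\[
F(s)\le e^{-p/2}+c_2\int_0^sSF,\qquad 0\le s\le t .
\]
Gronwall's lemma and \eqref{clock} give $F(t)\le\exp(-p/2+c_2A\sqrt p)<\delta$. This contradicts $L_1(t)\ge\delta N$.

\emph{Step 5: conclusion.} We have shown that $Z(s)\ge e^{-p}$ for some $s\le t$. By \eqref{dY} and Lemma \ref{mart}(ii),
\[
Z(t)\ge e^{-3p/2}-2He^{-5p}-Te^{-5p/2}>e^{-3p}.
\]
Since $r(t)=R$, it follows from \eqref{psi} that some cluster has size in $[R/64,H]$ at time $t$. It is not the largest cluster. Therefore $L_2(t)\ge\frac1{64}(\kappa\ell/20)^{1/a}$.
\end{proof}

\section{Two-sided estimates for the number of large clusters}\label{s:count}

We end by showing that for $b<1$ Lemma \ref{flux} is sharp up to the scale $\xi_N$, with no logarithmic loss. In this averaged sense the sol remains critical after gelation. For $K=xy$, Merle and Normand \cite{MN} obtained a critical sol by making large clusters inert. Here the cutoff is produced by the dynamics.

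The proof uses the upper bound to discard the flux carried by distant sizes. Ferreira, Lukkarinen, Nota and Vel\'azquez \cite{FLNV} argue in this way for stationary solutions of the coagulation equation; see also \cite{EMP} for gelling solutions.

\begin{proposition}
Let $b<1$ and $\delta\in(0,1)$, and let $T_0$ be as in Lemma \ref{tau}. For large $N$ and $1\le R\le c\,\xi_N$,
\[
\frac{cN^2}{R^{1+\gamma}}\le\E\int_{\tau_\delta}^{\tau_\delta+T_0}k_R(t)^2\,dt\le\frac{CN^2}{R^{1+\gamma}} .
\]
\end{proposition}

\begin{proof}
The upper bound is Lemma \ref{flux}. Write $\|u\|^2=\E\int_{\tau_\delta}^{\tau_\delta+T_0}u^2\,dt$, and let $1\le R\le\xi_N$. Since $\gamma>1$, we have $\xi_N=o(N)$. From $n_1\le\Phi_R\le1-L_1/N+R/N$ and \eqref{T0} we obtain
\begin{equation}\label{drop}
\E[\Phi_R(\tau_\delta)-\Phi_R(\tau_\delta+T_0)]\ge c .
\end{equation}

A merger of sizes $x\ge y$ lowers $N\Phi_R$ by at most $\min(y,R)\mathbf 1_{\{x>R/2\}}$. Put
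\[
U=\sum_{r\in\D}\min(r/R,R/r)^{\theta/2}u_r .
\]
Grouping the clusters in dyadic classes and using $\theta\le1$, we find
\begin{align*}
\frac1N\sum_{i:\,L_i>R/2}L_i^b&\le\ep+C\sum_{r\in\D,\,r>R/4}r^{-\theta/2}u_r\le\ep+CR^{-\theta/2}U,\\
\frac1N\sum_{j\ge2}L_j^a\min(L_j,R)&\le C\sum_{r\in\D}r^{\theta/2-1}\min(r,R)\,u_r\le CR^{\theta/2}U .
\end{align*}
By \eqref{K}, $-\A\Phi_R$ is at most $c_2$ times the product of the two left-hand sides. Since $\ep R^{\theta/2}\le1$, it follows that $-\A\Phi_R\le C(U+U^2)$. Together with \eqref{drop}, this gives $\|U\|\ge c$.

By Lemma \ref{flux}, the terms with $r\notin[R/A,AR]$ contribute at most $CA^{-\theta/2}$ to $\|U\|$. Fix $A$ so large that this is at most half of the lower bound for $\|U\|$. Each of the boundedly many remaining terms is at most $A^{1+\gamma}u_{R/A}$. Hence $\|u_{R/A}\|\ge c$ for $1\le R\le\xi_N$, which is the claim after renaming $R/A$.
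\end{proof}

\end{document}
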